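\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=25cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\def\H{\mathbb H}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\D{\partial}
\def\eps{\epsilon}
\def\Ga{\Gamma}
\def\om{\omega}

\title{A note on Selberg's Lemma and the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Starting from the figure-eight knot, we give a short proof of Kapovich's theorem that a finitely generated discrete isometry group of a negatively pinched Hadamard manifold can have unbounded torsion.
\end{abstract}

By Selberg's Lemma, a finitely generated linear group in characteristic zero has a torsion-free subgroup of finite index, so the orders of its torsion elements are bounded. Answering a question of Margulis, Kapovich \cite{K18} showed that isometry groups of Hadamard manifolds behave differently. We reprove his theorem, with an explicit number of generators.

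\begin{thm}\label{thm:main}
Let $n\ge 4$ and $\eps>0$. There are a Hadamard $n$-manifold $X$ with sectional curvature in $[-1-\eps,-1]$ and a discrete subgroup $\Ga<\Isom(X)$, generated by four elements, which contains elements of every sufficiently large finite order.
\end{thm}

The plan is Kapovich's: take a hyperbolic manifold with finitely generated fundamental group and infinitely many rank one cusps, and close the $m$-th cusp with cone angle $2\pi/m$. The hard part is to find the manifold, and \cite{K18} quotes it from \cite{KP,K95}. Here we build it by a single doubling. The maximal cusp of the figure-eight knot complement lifts to a packing of $\H^3$ by horoballs. These are round balls in $\R^3\subset\D_\infty\H^n$, so they span half-spaces in $\H^n$. Remove the half-spaces, divide by the fiber group of the knot, and double along the boundary. Modulo the fiber group there is only one horoball, which gives finite generation, but there are infinitely many points of tangency, which give the cusps.

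\medskip
The idea of doubling fibered 3-manifold groups by reflections in spheres, and letting the monodromy turn one accidental parabolic into infinitely many, is due to Kapovich and Potyagailo \cite{KP,K95,P}. Their groups are assembled by Klein--Maskit combination. For instance, Potyagailo's surface group with infinitely many cusps \cite{P} is obtained using subgroup separability, two successive doublings and Poincar\'e's polyhedron theorem. Examples of another kind, in dimensions $5$ to $8$, come from Bestvina--Brady Morse theory \cite{IMM}. The contribution of this note is the observation that a maximal cusp supplies both the mirror and the tangency. No finite covers or fundamental polyhedra are then needed, and no combination theorem.

The closing step is that of \cite{K18}, a relative of the Gromov--Thurston $2\pi$ construction (see \cite{BlH}). We shorten it by using two explicit formulas in place of geometric convergence and iterated warped products. Besides textbook geometry and topology, the proof uses only that the figure-eight knot is hyperbolic and fibered and, as does \cite{K18}, the Cartan--Hadamard theorem for orbifolds.

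\section{Cusps from tangent horoballs}

Write points of the upper half-space $\H^n$ as $(s,z)$, where $s\in\R$ and $z\in\R^{n-1}$ has positive last coordinate. For $L>0$, our model of a rank one cusp is the open hyperbolic manifold
$$
C(L)=\{(s,z)\in\H^n: |z|>1\}\,/\,(s\sim s+L).
$$
It is the double of the region $\{0\le s\le L/2,\ |z|>1\}$ along its walls $s=0$ and $s=L/2$.

Let $\Omega\subset\R^3$ be the open unit ball, viewed as the Poincar\'e model of $\H^3$. We need two classical facts about the complement $N$ of the figure-eight knot.

\begin{enumerate}
\item[(a)] $N=\Omega/G$ is a complete hyperbolic manifold of finite volume with one cusp. Here $G$ is a torsion-free discrete group of M\"obius transformations, and a meridian $\tau\in G$ is parabolic; see \cite{Ri} or \cite[Ch.~10]{Rat}.
\item[(b)] $N$ fibers over the circle with fiber a once-punctured torus; see \cite[Ch.~5]{BZ}. Thus the fiber group $\Phi$ is a 2-generated normal subgroup of $G$, and $G/\Phi$ is infinite cyclic, generated by the image of $\tau$.
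\end{enumerate}

Expand the horospherical cusp neighborhood of $N$ until it first touches itself. This {\em maximal cusp} lifts to a $G$-orbit $\B$ of pairwise disjoint open horoballs in $\Omega$. Let $B\in\B$ be the one preserved by $\tau$. It is tangent to some other $B'\in\B$ at a point $p\in\Omega$. Since $G=\Phi\langle\tau\rangle$, {\em the group $\Phi$ acts transitively on $\B$}. The members of $\B$ are disjoint Euclidean balls in $\Omega$, so only finitely many of them have radius above any given positive number.

\begin{prop}\label{prop:M}
For each $n\ge 4$ there are $L>0$ and a complete connected hyperbolic $n$-manifold $M$ such that $\pi_1(M)$ is generated by four elements and $M$ contains infinitely many pairwise disjoint open subsets $C_1,C_2,\dots$, each isometric to $C(L)$.
\end{prop}

\begin{proof}
As $n\ge4$, we may regard $\R^3$ as a subspace of $\R^{n-1}\subset\D_\infty\H^n$. By Poincar\'e extension \cite[Ch.~4]{Rat}, $G$ becomes a discrete torsion-free subgroup of $\Isom(\H^n)$. For an open round ball $D\subset\Omega$, let $\hat D$ be the intersection of $\H^n$ with the open Euclidean $n$-ball having the same center and radius. This is a hyperbolic half-space. The assignment $D\mapsto\hat D$ is $G$-equivariant, and disjoint balls give half-spaces with disjoint closures in $\H^n$. Put
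$$
P=\H^n-\bigcup_{D\in\B}\hat D .
$$
By the observation on radii, the removed half-spaces form a locally finite family. So $P$ is a closed convex $G$-invariant set whose boundary components are the hyperplanes $\D\hat D$, $D\in\B$, and $\Phi$ permutes these transitively. Hence $Q=P/\Phi$ is a complete hyperbolic manifold with {\em connected} totally geodesic boundary, and $\pi_1(Q)\cong\Phi$. Let $M$ be the double of $Q$. It is a complete hyperbolic manifold, and by van Kampen's theorem $\pi_1(M)$ is generated by two copies of $\Phi$.

To find the cusps, choose an open ball $U\subset\Omega$ centered at $p$, so small that $gU\cap U=\emptyset$ for all $g\in G-\{1\}$ and that $U$ meets no member of $\B$ other than $B$ and $B'$. (The family $\B$ is locally finite in $\Omega$, and three disjoint open balls cannot share a boundary point.) Let
$$
V=\hat U\cap P=\hat U-(\hat B\cup\hat B').
$$
The sets $gV$, $g\in G$, are pairwise disjoint, and the powers of $\tau$ lie in distinct cosets of $\Phi$. Therefore the sets $\tau^mV$, $m\ge1$, project injectively to pairwise disjoint open subsets of $Q$.

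Now apply an inversion centered at $p$, which is an isometry of $\H^n$. It turns $\D\hat B$ and $\D\hat B'$ into parallel vertical hyperplanes, and $\H^n-\hat U$ into a set of bounded Euclidean diameter. After a further Euclidean similarity, the hyperplanes are $s=0$ and $s=L/2$ for some $L>0$, and the bounded set lies in $\{|z|\le1\}$. Thus $V$, and with it each $\tau^mV$, contains a relatively open copy of $\{0\le s\le L/2,\ |z|>1\}$ which meets $\D P$ exactly in its two walls. The doubles of these copies are the required sets $C_m\subset M$.
\end{proof}

\section{Warped products over a hemisphere}

Let $S$ be the open hemisphere of unit vectors $\om\in\R^{n-1}$ whose last coordinate $y$ is positive, and let $d\om^2$ be its round metric. Then $(S,y^{-2}d\om^2)$ is the hemisphere model of $\H^{n-2}$. For a Riemannian surface or 2-orbifold $(F,g_F)$, put
$$
W(F)=\big(F\times S,\ y^{-2}(g_F+d\om^2)\big).
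$$
This is the warped product used in \cite{K18}, written as a conformal multiple of a product metric. Since $y\le1$, its metric dominates that of the product $F\times\H^{n-2}$. So the projection $W(F)\to F$ is 1-Lipschitz, and $W(F)$ is metrically complete whenever $F$ is (boundary is allowed).

\begin{lemma}\label{lem:W}
If the curvature $\kappa$ of $F$ satisfies $|\kappa+1|\le\delta$, then the sectional curvature $K$ of $W(F)$ satisfies $|K+1|\le\delta$.
\end{lemma}

\begin{proof}
We compute in the product metric $h=g_F+d\om^2$, for which $\Hess y=-y\,d\om^2$ and $|\nabla y|^2=1-y^2$. Take an $h$-orthonormal basis $e_1,e_2$ of a tangent plane, and let $A$ be the Gram matrix of the $S$-components of $e_1,e_2$. The $F$-components have Gram matrix $I-A$, so $0\le\det(I-A)\le1$, and the plane has $h$-curvature $K_h=\det A+\kappa\det(I-A)$. The formula for a conformal change of metric \cite[Theorem 1.159]{Be} gives
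\begin{align*}
K&=y^2K_h+y\big(\Hess y(e_1,e_1)+\Hess y(e_2,e_2)\big)-|\nabla y|^2\\
&=-1+y^2\big(1-\tr A+\det A+\kappa\det(I-A)\big)\\
&=-1+y^2(1+\kappa)\det(I-A).\qedhere
\end{align*}
\end{proof}

\section{Closing a cusp}

The substitution $z=e^t\om$ turns the metric of $\H^n$ into $y^{-2}(dt^2+e^{-2t}ds^2+d\om^2)$. Hence $C(L)=W(F_\infty)$, where $F_\infty$ is the cylinder $t>0$, $s\in\R/L\Z$, with the metric $dt^2+e^{-2t}ds^2$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. For each integer $m\ge2$ such that $T_m:=\log(mL/\pi)>2$, give the cylinder $0<t<T_m$, $s\in\R/L\Z$, the metric
$$
dt^2+f_m(t)^2ds^2,\qquad f_m(t)=e^{-t}-\chi(t)\,e^{t-2T_m}>0 .
$$
For $t\le1$ this is the metric of $F_\infty$. For $t\ge2$ we have $f_m=\frac{2\pi}{mL}\sinh(T_m-t)$, so in the coordinates $r=T_m-t$ and $\theta=\frac{2\pi}{mL}s$ the metric is
$$
dr^2+\sinh^2(r)\,d\theta^2,\qquad \theta\in\R\big/\tfrac{2\pi}{m}\Z .
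$$
This is a punctured hyperbolic disk modulo a rotation of order $m$. Adding the center $t=T_m$, we obtain a smooth Riemannian orbifold $F_m$ with one cone point, of order $m$. Put $O_m=W(F_m)$.

\begin{lemma}\label{lem:close}
Given $\delta>0$, the sectional curvature of $O_m$ lies in $[-1-\delta,-1+\delta]$ for all large $m$.
\end{lemma}

\begin{proof}
The curvature $\kappa=-f_m''/f_m$ of $F_m$ satisfies
$$
\kappa+1=\frac{\chi''+2\chi'}{e^{2(T_m-t)}-\chi}.
$$
This vanishes outside $1\le t\le2$, and tends to $0$ uniformly on that interval because $T_m\to\infty$. Now apply Lemma \ref{lem:W}.
\end{proof}

The orbifold $O_m$ coincides with $C(L)$ on the collar $0<t<1$. Its singular locus $\{t=T_m\}$ has codimension two and local group $\Z/m\Z$. By the remarks preceding Lemma \ref{lem:W}, in both $O_m$ and $C(L)$ the function $t$ is 1-Lipschitz and the sets $\{t\ge a\}$, $a>0$, are complete.

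\section{Proof of Theorem \ref{thm:main}}

Take $M$, $L$ and the cusps $C_m$ from Proposition \ref{prop:M}. Set $\delta=\eps/(2+\eps)$, and choose $m_0$ so that Lemma \ref{lem:close} applies to all $m\ge m_0$. Extend the coordinate $t$ from the cusps $C_m$, $m\ge m_0$, by zero to the rest of $M$. Since the sets $\{t\ge a\}\subset C_m$ are complete, a path of finite length can leave $C_m$ only with $t\to0$. So $t$ is 1-Lipschitz on $M$.

For each $m\ge m_0$, glue $O_m$ to the open set $\{t<1\}\subset M$ along the collar $0<t<1$ of $C_m$. We obtain a connected Riemannian orbifold $O$ with curvature in $[-1-\delta,-1+\delta]$, on which $t$ is still defined and 1-Lipschitz.

The orbifold $O$ is complete. Indeed, let $c:[0,1)\to O$ be a path of finite length. Then $t$ has a limit along $c$. If the limit is zero, a tail of $c$ lies in $\{t\le1/2\}$, which is a closed subset of $M$ with unchanged metric. If the limit is positive, a tail of $c$ lies in a complete subset $\{t\ge a\}$ of a single $O_m$. In both cases $c$ converges.

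Multiply the metric tensor of $O$ by $1-\delta$. Since $(1+\delta)/(1-\delta)=1+\eps$, the curvature now lies in $[-1-\eps,-1]$. The Cartan--Hadamard theorem for orbifolds \cite[Ch.~III.$\mathcal G$, Theorem 2.15]{BH} states that a complete connected Riemannian orbifold of nonpositive curvature is the quotient of a Hadamard manifold by a discrete group of isometries. So $O=X/\Ga$, where $X$ is a Hadamard $n$-manifold with curvature in $[-1-\eps,-1]$ and $\Ga<\Isom(X)$ is discrete. The local groups of $O$ are the point stabilizers in $\Ga$, so $\Ga$ contains an element of order $m$ for every $m\ge m_0$.

It remains to count generators. The nonsingular part $O'$ of $O$ is obtained from $M$ by shortening each cusp $C_m$, $m\ge m_0$, to $0<t<T_m$. It is therefore diffeomorphic to $M$. Its preimage $X'\subset X$ is the complement of a closed submanifold of codimension two, hence connected. Thus $X'\to O'$ is a connected regular covering with deck group $\Ga$. So $\Ga$ is a quotient of $\pi_1(M)$ and is generated by four elements. \qed

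\begin{remark}
The rescaling cannot be omitted. If a closing metric $dt^2+f^2ds^2$ had curvature $\le-1$, then $f$ would be convex and decreasing, and $(f'^2-f^2)'=2f'(f''-f)\le0$. But $f'^2-f^2$ is zero on the collar and positive at the cone point. The curvature bound in the closing lemma of \cite[Section 3]{K18} should likewise be understood after rescaling; this does not affect the theorem proved there.
\end{remark}

\begin{thebibliography}{IMM}

\bibitem[Be]{Be} A.~Besse, {\em Einstein manifolds}, Springer, 1987.

\bibitem[BlH]{BlH} S.~Bleiler, C.~Hodgson, {\em Spherical space forms and Dehn filling}, Topology 35 (1996), 809--833.

\bibitem[BH]{BH} M.~Bridson, A.~Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BZ]{BZ} G.~Burde, H.~Zieschang, {\em Knots}, 2nd edition, de Gruyter, 2003.

\bibitem[IMM]{IMM} G.~Italiano, B.~Martelli, M.~Migliorini, {\em Hyperbolic manifolds that fiber algebraically up to dimension 8}, arXiv:2010.10200.

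\bibitem[K95]{K95} M.~Kapovich, {\em On the absence of Sullivan's cusp finiteness theorem in higher dimensions}, in: Algebra and analysis (Irkutsk, 1989), Amer. Math. Soc. Transl. Ser.~2, 163 (1995), 77--89.

\bibitem[K18]{K18} M.~Kapovich, {\em A note on Selberg's Lemma and negatively curved Hadamard manifolds}, arXiv:1808.01602.

\bibitem[KP]{KP} M.~Kapovich, L.~Potyagailo, {\em On the absence of the Ahlfors and Sullivan theorems for Kleinian groups in higher dimensions}, Siberian Math. J. 32 (1991), 227--237.

\bibitem[P]{P} L.~Potyagailo, {\em The boundary of the deformation space of the fundamental group of some hyperbolic 3-manifolds fibering over the circle}, Geom. Topol. Monogr. 1 (1998), 479--492.

\bibitem[Rat]{Rat} J.~Ratcliffe, {\em Foundations of hyperbolic manifolds}, 2nd edition, Springer, 2006.

\bibitem[Ri]{Ri} R.~Riley, {\em A quadratic parabolic group}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 281--288.

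\end{thebibliography}

\end{document}
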